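\documentclass[reqno, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\defn}{\textbf}
\newcommand{\noproof}{\hfill\qed}
\newcommand{\Mlt}{\mathrm{Mlt}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tr}{\triangleright}

\begin{document}

\title[Ternary commutators and Doro's conjecture]{Ternary commutators\\ and Doro's conjecture on Moufang loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doro conjectured in 1978 that the commutant of a Moufang loop with trivial nucleus is a normal subloop. The obstruction to normality is a ternary Higgins commutator. We settle the conjecture. It holds for all finitely generated loops, and in particular for finite ones: the commutant of a Moufang loop on $n$ generators lies in the $(n+2)$nd term of the upper central series, so it is trivial as soon as the centre is. This carries the Bruck--Slaby theorem over to loops which need not be commutative.

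In general the conjecture is false. We construct a countable, locally finite Moufang loop of exponent three which has a trivial nucleus and a non-normal commutant.
\end{abstract}

\maketitle

\section*{Introduction}
The \emph{commutant} $C(Q)$ of a loop $Q$ consists of the elements which commute with every element of $Q$, and the \emph{nucleus} $N(Q)$ of those which associate with every pair of elements. Their intersection is the centre. When $Q$ is a Moufang loop, both are subloops and the nucleus is normal~\cite{Bruck, Pflugfelder}. In the article where he developed the theory of groups with triality, Doro~\cite{Doro} conjectured that \emph{the commutant of a Moufang loop with trivial nucleus is normal}.

Gagola~\cite{Gagola} published an argument for the stronger claim that the commutant of any Moufang loop is normal. Grishkov and Zavarnitsine~\cite{GZ} refuted that claim by means of loops of exponent three, among them one of order $3^{8}$. A finite Moufang $3$-loop has a non-trivial centre, however, so such finite examples have no bearing on the conjecture itself. For non-trivial loops of odd order its hypothesis is never satisfied, by a theorem of Cs\"org\H{o}~\cite{Csorgo}. To the best of our knowledge the conjecture has remained open, for finite loops as well as in general.

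We answer both forms of the question. The conjecture is true for finitely generated loops (Corollary~\ref{Cor-Doro}) and false without that assumption (Theorem~\ref{Theorem-Counterexample}).

\subsection*{Commutators via co-smash products}
Hartl and Van der Linden~\cite{HVdL} define commutators of any length through co-smash products, and prove that two normal subobjects $K$ and $L$ of $Q$ commute in the sense of Smith exactly when
\[
[K,L]=1=[K,L,Q].
\]
So binary information has to be completed by a ternary condition, with one entry ranging over the whole of $Q$, and nothing longer is needed. They also show that in loops the ternary condition does not follow from the binary one.

The definition of the commutant is purely binary, while its normality is the ternary condition $[C(Q),Q,Q]\leq C(Q)$: see Proposition~\ref{Prop-Normality}. We shall find that the obstruction $[C(Q),Q,Q]$ is invisible to the operation of taking cubes, and that it can be large when all cubes are trivial.

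\subsection*{A ternary law for cubes}
Let $c$ be an element of the commutant with $c^{3}=1$. The binary law $(cy)^{3}=y^{3}$ is obvious, but says nothing about the other elements of the normal closure of $c$. We prove the ternary law
\[
((ca)y)^{3}=(c(ay))^{3},
\]
and show that this one law does pass to the normal closure. As a consequence, the normal closure of $c$ commutes in the sense of Smith with the normal subloop $Q^{(3)}$ generated by all cubes (Theorem~\ref{Theorem-Smith}). What we take from~\cite{HVdL} is the language in which to state this outcome. The argument itself is carried out in a permutation group attached to $Q$.

\subsection*{A Bruck--Slaby theorem for the commutant}
The ternary law reduces the action of $Q$ on the normal closure of $c$ to a situation of exponent three. There the Bruck--Slaby theorem applies, which says that finitely generated commutative Moufang loops are centrally nilpotent. We obtain (Theorem~\ref{Theorem-Main}): \emph{if $Q$ is a Moufang loop and $Q/Q^{(3)}$ is generated by $n$ elements, then}
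\[
C(Q)\leq Z_{n+2}(Q).
\]
The index cannot be lowered by more than three. In particular, a finitely generated Moufang loop with trivial nucleus has a trivial commutant.

\subsection*{The counterexample}
With infinitely many generators the centre may disappear. We start from a commutative Moufang loop with trivial centre, built from one of Shestakov's alternative superalgebras of characteristic three~\cite{Shestakov}. Passing to an isotope keeps the nucleus trivial, but turns associators into commutators. For a suitable isotope, a calculation with polynomials modulo $s^{3}$ then shows that the commutant is not normal.

\subsection*{Structure of the text}
Section~\ref{Section-Context} fixes the terminology and recalls what we need about commutators. Section~\ref{Section-Reflections} describes the reflection group of a Moufang loop. In Section~\ref{Section-Cubes} we prove the ternary law and extend it to normal closures (Proposition~\ref{Prop-Invariance}). This is applied in Section~\ref{Section-FG} to finitely generated loops. Section~\ref{Section-Counterexample}, which may be read directly after Section~\ref{Section-Context}, contains the counterexample.

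\section{Moufang loops and their commutators}\label{Section-Context}
We collect standard facts on loops, for which we refer to~\cite{Bruck, Pflugfelder}, and express the normality of the commutant in terms of a ternary commutator.

\subsection{Loops}
Permutations are composed from right to left. The \defn{translations} of a loop $Q$ are given by $L_{x}(y)=xy=R_{y}(x)$. They generate the \defn{multiplication group} $\Mlt(Q)$. Its elements which fix $1$ are the \defn{inner mappings}, and these are generated by the permutations
\begin{equation}\label{Inner}
L_{x}^{-1}R_{x},\qquad L_{xy}^{-1}L_{x}L_{y},\qquad R_{xy}^{-1}R_{y}R_{x}.
\end{equation}
A subloop is \defn{normal} when it is invariant under the inner mappings. The congruences modulo normal subloops are precisely the $\Mlt(Q)$-invariant equivalence relations on $Q$.

The \defn{centre} $Z(Q)=C(Q)\cap N(Q)$ is normal. The \defn{upper central series} is defined by $Z_{0}(Q)=1$ and $Z_{i+1}(Q)/Z_{i}(Q)=Z(Q/Z_{i}(Q))$.

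\begin{lemma}\label{Lemma-Centre}
If a permutation $\zeta$ of a loop $Q$ commutes with all translations, then $\zeta(1)\in Z(Q)$.
\end{lemma}
\begin{proof}
Put $z=\zeta(1)$. Then $xz=\zeta(x)=zx$ for all $x$. The equalities $x\zeta(y)=\zeta(xy)=\zeta(x)y$ now show that $z$ associates with $x$ and $y$ in each of the three positions.
\end{proof}

\subsection{Moufang loops}
A loop is \defn{Moufang} when it satisfies the equivalent identities
\[
(xy)(zx)=x(yz)x,\qquad ((xy)z)y=x(yzy),\qquad x(z(xy))=(xzx)y.
\]
Any two elements of such a loop generate a group. In particular, $L_{x^{k}}=L_{x}^{k}$ and $R_{x^{k}}=R_{x}^{k}$ for all integers $k$, and $L_{x}$ commutes with $R_{x}$. If we put $M_{x}=L_{x}R_{x}$, the Moufang identities become
\begin{equation}\label{Moufang}
\begin{aligned}
L_{xy}&=M_{x}L_{y}R_{x}^{-1}=R_{y}^{-1}L_{x}M_{y},\\
R_{xy}&=M_{y}R_{x}L_{y}^{-1}=L_{x}^{-1}R_{y}M_{x}.
\end{aligned}
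\end{equation}
The left, middle and right nuclei of a Moufang loop coincide. A commutative loop is Moufang if and only if it satisfies $(xx)(yz)=(xy)(xz)$.

An \defn{autotopism} is a triple of permutations $(\alpha,\beta,\gamma)$ with $\alpha(x)\beta(y)=\gamma(xy)$ for all $x$ and $y$. Autotopisms form a group, which in a Moufang loop contains each triple $(L_{x},R_{x},M_{x})$. If $\alpha(1)=\beta(1)=1$, then $\alpha=\beta=\gamma$ is an automorphism.

\subsection{Higgins commutators}
Let $K_{1}$, \dots, $K_{m}$ be subloops of $Q$. Their \defn{co-smash product} consists of those elements of the coproduct $K_{1}+\cdots+K_{m}$ which become trivial whenever one summand is collapsed. Its image in $Q$ is the \defn{Higgins commutator} $[K_{1},\dots,K_{m}]$. For instance, if a loop word in $m$ variables reduces to $1$ whenever one variable is replaced by $1$, then its values on $K_{1}\times\cdots\times K_{m}$ lie in this commutator. We quote the following from~\cite{HVdL}, specialised to loops.

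\begin{theorem}\label{Theorem-HVdL}
Let $K$ and $L$ be subloops of a loop $Q$.
\begin{enumerate}
\item We have $[K,Q,Q]\leq[K,Q]$, and $K$ is normal if and only if $[K,Q]\leq K$.
\item If $K$ and $L$ are normal, then their congruences commute in the sense of Smith if and only if $[K,L]=1=[K,L,Q]$.\noproof
\end{enumerate}
\end{theorem}

\begin{proposition}\label{Prop-Normality}
The commutant $C$ of a Moufang loop $Q$ is normal if and only if $[C,Q,Q]\leq C$.
\end{proposition}
\begin{proof}
Necessity follows from Theorem~\ref{Theorem-HVdL}.i. For the converse, note that $L_{x}^{-1}R_{x}$ fixes $C$ pointwise. Let $\varphi$ be one of the other two mappings in~\eqref{Inner}, or its inverse. The word $\varphi(c)/c$ is trivial when $c$, $x$ or $y$ is $1$. For $c\in C$ its value therefore lies in $[C,Q,Q]\leq C$, so that $\varphi(c)\in C$.
\end{proof}

\section{Reflections}\label{Section-Reflections}
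From here until the end of Section~\ref{Section-FG}, $Q$ is a Moufang loop. We recall how $Q$ gives rise to a group generated by involutions. This is the geometric form of the triality of Glauberman and Doro~\cite{Doro}; see~\cite{Hall, Hall-Nagy}. The few facts we need are proved on the spot.

\subsection{Points and triples}
Let $\Omega$ be the disjoint union of three copies $\Omega_{1}$, $\Omega_{2}$, $\Omega_{3}$ of $Q$, called the \defn{parts}. Indices are taken modulo $3$, and $x_{i}$ denotes the \defn{point} of $\Omega_{i}$ which corresponds to $x\in Q$. A \defn{triple} is a set $\{x_{1},y_{2},z_{3}\}$ with $(xy)z=1$. This condition is invariant under cyclic permutations of $x$, $y$, $z$. Two points from different parts lie in exactly one triple.

An \defn{automorphism} of $\Omega$ is a permutation which permutes the parts and permutes the triples. It is determined by its restriction to any two parts. The \defn{reflection} in a point $p=a_{i}$ is the permutation $\sigma_{p}$ defined by
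\[
x_{i}\mapsto(ax^{-1}a)_{i},\qquad y_{i+1}\mapsto((ay)^{-1})_{i+2},\qquad z_{i+2}\mapsto((za)^{-1})_{i+1}.
\]

\begin{lemma}\label{Lemma-Reflections}
Reflections have the following properties.
\begin{enumerate}
\item Each $\sigma_{p}$ is an automorphism of order two, and $g\sigma_{p}g^{-1}=\sigma_{g(p)}$ for every automorphism $g$.
\item If $\{p,q,r\}$ is a triple, then $\sigma_{p}\sigma_{q}\sigma_{p}=\sigma_{r}$ and $(\sigma_{p}\sigma_{q})^{3}=1$.
\item The product $\sigma_{a_{i}}\sigma_{b_{i}}$ preserves each part. It acts as $M_{a}M_{b}^{-1}$ on $\Omega_{i}$, as $L_{a}^{-1}L_{b}$ on $\Omega_{i+1}$ and as $R_{a}^{-1}R_{b}$ on $\Omega_{i+2}$.
\item We have $(\sigma_{a_{i}}\sigma_{b_{i}})^{3}=\sigma_{d_{i}}\sigma_{b_{i}}$, where $d=(ab^{-1})^{3}b$.
\item The product $\sigma_{1_{2}}\sigma_{1_{1}}$ is the \defn{shift} $x_{i}\mapsto x_{i-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The formulae show that $\sigma_{p}$ has order two. If $\{x_{i},y_{i+1},z_{i+2}\}$ is a triple, then $yz=x^{-1}$, so that $(ay)(za)=ax^{-1}a$. This says that its image under $\sigma_{a_{i}}$ is a triple. Furthermore, $\sigma_{p}$ exchanges the other two points of every triple through $p$, and it is the only automorphism which does so. This proves (i).

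In (ii) we have $\sigma_{p}(q)=r=\sigma_{q}(p)$, hence $\sigma_{p}\sigma_{q}\sigma_{p}=\sigma_{r}=\sigma_{q}\sigma_{p}\sigma_{q}$. Statements (iii) and (v) are read off from the definition. Finally, $(\sigma_{a_{i}}\sigma_{b_{i}})^{3}\sigma_{b_{i}}$ is the conjugate of $\sigma_{a_{i}}$ by $\sigma_{a_{i}}\sigma_{b_{i}}$. By (i) it is the reflection in $d_{i}$ with $d=a(b^{-1}ab^{-1})a=(ab^{-1})^{3}b$.
\end{proof}

\begin{notation}\label{Notation-W}
We write $W$ for the group generated by all reflections, and $G$ for the normal subgroup of $W$ which preserves each part. A reflection acts on the three parts as a transposition, so every element of $G$ is a product of an even number of reflections. By Lemma~\ref{Lemma-Reflections}.iii, the group which $G$ induces on any one part contains $\Mlt(Q)$.
\end{notation}

\begin{lemma}\label{Lemma-NE}
For every normal subgroup $E$ of $W$ there is a normal subloop $N_{E}$ of $Q$ such that, for all $i$,
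\[
x\equiv y \pmod{N_{E}}\quad\Leftrightarrow\quad\sigma_{x_{i}}\sigma_{y_{i}}\in E.
\]
If $E=1$ then $N_{E}=1$.
\end{lemma}
\begin{proof}
The condition on the right says that two reflections have the same image in $W/E$, so it defines an equivalence relation on $Q$. Conjugation by the shift shows that this relation does not depend on $i$. Conjugation by $G$ shows that it is $\Mlt(Q)$-invariant. The last claim follows from Lemma~\ref{Lemma-Reflections}.iii.
\end{proof}

\section{The ternary obstruction for cubes}\label{Section-Cubes}
We prove that one particular element of $[C(Q),Q,Q]$ always vanishes, and deduce a statement about the entire normal closure of an element of the commutant. The first lemma is well known.

\begin{lemma}\label{Lemma-Binary}
Let $c\in C(Q)$. Then $c^{3}\in Z(Q)$, and $L_{c}$ commutes with $R_{w}$ for every cube $w$.
\end{lemma}
\begin{proof}
We have $L_{c}=R_{c}$ and $M_{c}=L_{c}^{2}$. We compare the expressions which~\eqref{Moufang} gives for the translations by $cy=yc$. First,
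\[
L_{c}^{2}L_{y}L_{c}^{-1}=L_{c}^{-1}L_{y}L_{c}^{2}\qquad\text{and}\qquad L_{c}^{2}R_{y}L_{c}^{-1}=L_{c}^{-1}R_{y}L_{c}^{2}.
\]
So $L_{c}^{3}$ commutes with all translations, and $c^{3}$ is central by Lemma~\ref{Lemma-Centre}. Next,
\[
R_{y}^{-1}L_{c}M_{y}=M_{y}L_{c}R_{y}^{-1}\qquad\text{and}\qquad L_{y}^{-1}L_{c}M_{y}=M_{y}L_{c}L_{y}^{-1}.
\]
So $L_{c}$ commutes with $L_{y}R_{y}^{2}$ and with $L_{y}^{2}R_{y}$, and hence with $(L_{y}R_{y}^{2})^{2}(L_{y}^{2}R_{y})^{-1}=R_{y^{3}}$.
\end{proof}

The word $((ca)y)^{3}/(c(ay))^{3}$ is trivial as soon as one of its variables is $1$. Its values for $c\in C(Q)$ thus belong to $[C(Q),Q,Q]$.

\begin{lemma}[The ternary law]\label{Lemma-Ternary}
For $c\in C(Q)$ and $a$, $y\in Q$ we have
\[
((ca)y)^{3}=(c(ay))^{3}=c^{3}(ay)^{3}.
\]
\end{lemma}
\begin{proof}
For any $v\in Q$ the elements $c$ and $v$ generate an abelian group, so $(cv)^{3}=c^{3}v^{3}$. This gives the second equality.

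Put $\delta=L_{ca}^{-1}L_{c}L_{a}$. It is the first component of an autotopism whose second component is $R_{ca}^{-1}R_{c}R_{a}$. Both components fix $1$, because $ac=ca$. Hence $\delta$ is an automorphism of $Q$. It fixes $a$. It also fixes every cube $w$, since $c(aw)=(ca)w$ by Lemma~\ref{Lemma-Binary}. Now
\[
(ca)y=L_{c}L_{a}\delta^{-1}(y)=c\,\delta^{-1}(ay),
\]
and therefore $((ca)y)^{3}=c^{3}\,\delta^{-1}((ay)^{3})=c^{3}(ay)^{3}$.
\end{proof}

\begin{notation}\label{Notation-Delta}
For points $p$ and $q$ we put $f(p,q)=(\sigma_{p}\sigma_{q})^{3}$. Then
\begin{equation}\label{Equivariance}
f(q,p)=f(p,q)^{-1}\qquad\text{and}\qquad wf(p,q)w^{-1}=f(w(p),w(q))
\end{equation}
for all $w\in W$. So the elements $f(p,q)$ generate a normal subgroup $\Delta$ of $W$, which is contained in $G$ by Lemma~\ref{Lemma-Reflections}. We write $Q^{(3)}$ for the smallest normal subloop of $Q$ containing all cubes. Taking $b=1$ in Lemma~\ref{Lemma-Reflections}.iv, we see that
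\begin{equation}\label{Cubes-in-Delta}
Q^{(3)}\leq N_{\Delta}.
\end{equation}

Let $C_{3}$ be the set of all $c\in C(Q)$ with $c^{3}=1$. For such an element we put
\[
\tau_{c}=\sigma_{c_{1}}\sigma_{1_{1}}\in G.
\]
By Lemma~\ref{Lemma-Reflections}.iii, $\tau_{c}$ acts as $L_{c}^{-1}$ on each of the three parts.
\end{notation}

\begin{proposition}\label{Prop-Invariance}
Let $P$ be the normal closure in $W$ of any set of elements $\tau_{c}$ with $c\in C_{3}$. Then
\[
f(g(p),h(q))=f(p,q)
\]
for all $g$, $h\in P$ and all points $p$, $q$. In particular, $P$ centralises $\Delta$.
\end{proposition}
\begin{proof}
The elements $g\in W$ such that $f(g(p),q)=f(p,q)$ for all $p$ and $q$ form a subgroup, which is normal by~\eqref{Equivariance}. We show that it contains $\tau_{c}$.

If $p$ and $q$ lie in different parts, then so do $\tau_{c}(p)$ and $q$, and both values of $f$ are~$1$. Suppose that $p=a_{i}$ and $q=b_{i}$. By Lemma~\ref{Lemma-Reflections}.iv, $f(p,q)$ depends on $a$ only through $(ab^{-1})^{3}$. We have $\tau_{c}(p)=(c^{-1}a)_{i}$, and Lemma~\ref{Lemma-Ternary} gives
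\[
((c^{-1}a)b^{-1})^{3}=(ab^{-1})^{3}.
\]
This proves invariance under $P$ in the first variable. Invariance in the second follows from~\eqref{Equivariance}, and so does the last claim, on taking $g=h$.
\end{proof}

The next section uses Proposition~\ref{Prop-Invariance} as it stands. Here is what it means for the commutators of $Q$.

\begin{theorem}\label{Theorem-Smith}
Let $K$ be the smallest normal subloop of $Q$ containing $C_{3}$. The congruences modulo $K$ and modulo $Q^{(3)}$ commute in the sense of Smith. Equivalently,
\[
[K,Q^{(3)}]=1=[K,Q^{(3)},Q].
\]
\end{theorem}
\begin{proof}
Let $P$ be the normal closure of all $\tau_{c}$, so that $K\leq N_{P}$. Write $\overline{G}$, $A$ and $B$ for the groups which $G$, $P$ and $\Delta$ induce on $\Omega_{2}\cong Q$. Then $A$ and $B$ are commuting normal subgroups of $\overline{G}$, whence
\[
\Gamma=\{(g,g\alpha,g\beta,g\alpha\beta)\mid g\in\overline{G},\ \alpha\in A,\ \beta\in B\}
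\]
is a group of permutations of $Q^{4}$.

Let $S$ be the subloop of $Q^{4}$ generated by the quadruples $(x,y,x,y)$ with $x\equiv y$ modulo $K$ and the quadruples $(u,u,v,v)$ with $u\equiv v$ modulo $Q^{(3)}$. By Lemmas~\ref{Lemma-Reflections}.iii and~\ref{Lemma-NE}, the group $A$ contains $L_{x}^{-1}L_{y}$ and $R_{x}^{-1}R_{y}$, while $B$ contains $L_{u}^{-1}L_{v}$ and $R_{u}^{-1}R_{v}$. So $\Gamma$ contains the translations by the generators of $S$. By~\eqref{Moufang} it contains the translations by all elements of $S$. Each element of $S$ is therefore of the form
\[
(g(1),\ g\alpha(1),\ g\beta(1),\ g\beta\alpha(1)).
\]
If its first two entries are equal, then $\alpha(1)=1$, and its last two entries are equal too. This is the term condition, which for loops is equivalent to commutation in the sense of Smith~\cite{FM}. The reformulation is Theorem~\ref{Theorem-HVdL}.ii.
\end{proof}

\section{Finitely generated loops}\label{Section-FG}
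We now use Proposition~\ref{Prop-Invariance} to construct a group in which any two reflections have a product of order dividing three. Such groups are governed by commutative Moufang loops, and so by the following classical result~\cite[Theorem~VIII.10.1]{Bruck}.

\begin{theorem}[Bruck--Slaby]\label{Theorem-BS}
If a commutative Moufang loop $D$ is generated by $k+1$ elements, where $k\geq 1$, then $Z_{k}(D)=D$.\noproof
\end{theorem}

The passage from groups to loops in the next proof goes back to Fischer and Manin; see~\cite[Chapter~I]{Manin}. Brackets of normal subgroups denote ordinary commutator subgroups.

\begin{lemma}\label{Lemma-Fischer}
Let $X$ be a group and $D$ a subset, closed under conjugation, such that $d^{2}=(de)^{3}=1$ for all $d$, $e\in D$. Suppose that $X$ is generated by $k+2$ elements of $D$, where $k\geq1$. Let $X^{+}$ be the subgroup generated by the products $de$. Then $X$ has normal subgroups $A_{i}$ and $B_{i}$, for $0\leq i\leq k$, such that
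\[
A_{0}=1,\qquad A_{k}=X^{+},\qquad [B_{i},X]\leq A_{i},\qquad [A_{i},X^{+}]\leq B_{i-1}\quad(i\geq 1).
\]
\end{lemma}
\begin{proof}
Write $d\tr e=ded=ede$. Choose one of the generators, say $o$, and put
\[
d+e=o\tr(d\tr e).
\]
This operation is commutative, has $o$ as its unit, and the translation $L_{d}$ is conjugation by $od$. Conjugation preserves $\tr$, so that
\[
(x+x)+(y+z)=x\tr(y\tr z)=(x\tr y)\tr(x\tr z)=(x+y)+(x+z).
\]
Thus $(D,+)$ is a commutative Moufang loop. Moreover,
\begin{equation}\label{Term}
d\tr e=(d+e)+(d+e).
\end{equation}
The subloop generated by the $k+1$ generators other than $o$ is closed under $\tr$, hence under conjugation by $X$. Every $d\in D$ is conjugate to $o$, because $dod=odo$. So this subloop is $D$, and $Z_{k}(D)=D$ by Theorem~\ref{Theorem-BS}.

By~\eqref{Term}, conjugation by $X$ preserves the congruence modulo $Z_{i}(D)$. Let $B_{i}$ be the kernel of the action of $X$ on $D/Z_{i}(D)$. Let $A_{i}$ be generated by the products $de$ with $d\equiv e$ modulo $Z_{i}(D)$. Both are normal in $X$, and clearly $A_{0}=1$ and $A_{k}=X^{+}$.

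For $g\in B_{i}$ and $d\in D$ we have $(gdg^{-1})d\in A_{i}$. Hence $[B_{i},X]\leq A_{i}$. Next, $de=(od)^{-1}(oe)$ acts on $D$ as $L_{d}^{-1}L_{e}$. So $X^{+}$ acts through $\Mlt(D)$, and each generator of $A_{i}$ acts on $D/Z_{i-1}(D)$ as the translation by a central element. Such a translation commutes with all others, whence $[A_{i},X^{+}]\leq B_{i-1}$.
\end{proof}

\begin{theorem}\label{Theorem-Main}
Let $Q$ be a Moufang loop such that $Q/Q^{(3)}$ is generated by $n\geq0$ elements. Then $C_{3}\subseteq Z_{n+1}(Q)$ and $C(Q)\leq Z_{n+2}(Q)$.
\end{theorem}
\begin{proof}
The second claim follows from the first, applied to $Q/Z(Q)$, because $c^{3}$ is central for every $c\in C(Q)$ by Lemma~\ref{Lemma-Binary}. So let $c\in C_{3}$, put $\tau=\tau_{c}$, and let $P\leq G$ be the normal closure of $\tau$ in $W$.

\emph{The group $X$.} Consider the subgroups
\[
\widehat{W}=\{(w,gw)\mid w\in W,\ g\in P\}\qquad\text{and}\qquad\widehat{\Delta}=\{(w,w)\mid w\in\Delta\}
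\]
of $W\times W$. Since $P$ centralises $\Delta$, the latter is normal in the former, and we may put $X=\widehat{W}/\widehat{\Delta}$. (This imitates a standard construction for commuting congruences~\cite{FM}.) Let $D$ be the image in $X$ of the set of pairs
\[
(\sigma_{p},\sigma_{g(p)}),\qquad p\in\Omega,\ g\in P.
\]
These pairs are the conjugates in $\widehat{W}$ of the pairs $(\sigma_{p},\sigma_{p})$, so $D$ is closed under conjugation and its elements have trivial squares. By Proposition~\ref{Prop-Invariance},
\[
\bigl((\sigma_{p},\sigma_{g(p)})(\sigma_{q},\sigma_{h(q)})\bigr)^{3}=\bigl(f(p,q),f(g(p),h(q))\bigr)\in\widehat{\Delta}.
\]
Hence $(de)^{3}=1$ for all $d$, $e\in D$.

\emph{Generators.} Choose a set $S$ of $n$ elements which generate $Q$ modulo $Q^{(3)}$. Let $W_{0}$ be generated by $\Delta$, the reflections $\sigma_{1_{1}}$ and $\sigma_{1_{2}}$, and the $\sigma_{x_{1}}$ for $x\in S$. Since $W_{0}$ contains the shift, the set $\{x\in Q\mid\sigma_{x_{i}}\in W_{0}\}$ does not depend on $i$. It contains $1$ and, by Lemma~\ref{Lemma-Reflections}.ii, it is closed under $(x,y)\mapsto(xy)^{-1}$. So it is a subloop. It contains $S$, and it is a union of cosets of $Q^{(3)}$ by~\eqref{Cubes-in-Delta}. It is thus all of $Q$, and $W_{0}=W$.

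The group $\widehat{W}$ is generated by the diagonal copy of $W$ together with
\[
(1,\tau)=(\sigma_{1_{1}},\sigma_{c_{1}})(\sigma_{1_{1}},\sigma_{1_{1}}).
\]
As $c_{1}=\tau^{-1}(1_{1})$, the first factor represents an element of $D$. It follows that $X$ is generated by $n+3$ elements of $D$, and that the image of $(1,\tau)$ lies in $X^{+}$. So Lemma~\ref{Lemma-Fischer} applies with $k=n+1$.

\emph{A central series.} The homomorphism $P\to X\colon g\mapsto(1,g)\widehat{\Delta}$ is injective. Let $P_{i}$ and $P'_{i}$ be the inverse images of $A_{i}$ and $B_{i}$. They are normal in $W$. The diagonal copy of $G$ maps into $X^{+}$ by Notation~\ref{Notation-W}. Therefore
\[
P_{0}=1,\qquad\tau\in P_{n+1},\qquad[P'_{i},W]\leq P_{i},\qquad[P_{i},G]\leq P'_{i-1}.
\]
Let $N_{i}=N_{P_{i}}$ be the normal subloop given by Lemma~\ref{Lemma-NE}. Then $N_{0}=1$ and $c\in N_{n+1}$. For $g\in P'_{i}$ and any point $p$ we have
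\[
\sigma_{g(p)}\sigma_{p}=g\sigma_{p}g^{-1}\sigma_{p}\in P_{i}.
\]
So on each part, $P'_{i}$ acts trivially modulo $N_{i}$.

Now let $i\geq1$ and $u\in N_{i}$. The element $\sigma_{u_{1}}\sigma_{1_{1}}$ lies in $P_{i}$ and acts on $\Omega_{2}$ as $L_{u}^{-1}$. Its commutators with elements of $G$ lie in $P'_{i-1}$, and $G$ induces all translations on $\Omega_{2}$. Hence the translation by $u$ on $Q/N_{i-1}$ commutes with all translations of that loop. By Lemma~\ref{Lemma-Centre}, $u$ is central modulo $N_{i-1}$. Induction gives $N_{i}\leq Z_{i}(Q)$, and so $c\in Z_{n+1}(Q)$.
\end{proof}

\begin{corollary}\label{Cor-Doro}
A finitely generated Moufang loop with trivial centre has a trivial commutant. In particular, Doro's conjecture holds for finitely generated loops, and hence for finite ones.
\end{corollary}
\begin{proof}
If $Z(Q)=1$, then $Z_{i}(Q)=1$ for all $i$. It remains to note that $Z(Q)\leq N(Q)$.
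\end{proof}

\begin{remark}
For $n\geq2$, the free commutative Moufang loop of exponent three on $n$ generators has class exactly $n-1$~\cite{Beneteau}. So the index $n+2$ in Theorem~\ref{Theorem-Main} cannot be replaced by anything smaller than $n-1$.
\end{remark}

\section{A counterexample}\label{Section-Counterexample}
We show that the finiteness assumption in Corollary~\ref{Cor-Doro} cannot be dropped. The algebra $E$ below is a Grassmann envelope of Shestakov's superalgebra $B(\Gamma,\partial,0)$ for $\Gamma=\FF_{3}[s]/(s^{3})$ and $\partial=d/ds$; see~\cite{Shestakov}. The use of an exterior algebra to remove the centre of a commutative Moufang loop goes back to Bruck~\cite[Chapter~VIII]{Bruck}. We verify directly all properties of $E$ that we need.

\subsection{A commutative alternative algebra}
Let $\Lambda=\Lambda_{0}\oplus\Lambda_{1}$ be the exterior algebra over $\FF_{3}$ on generators $\theta_{0}$, $\theta_{1}$, $\theta_{2}$, \dots, split into its even and odd parts. Put
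\[
R=\Lambda[s]/(s^{3})=R_{0}\oplus R_{1},
\]
where $s$ is even and central. The derivative $x\mapsto x'$ with respect to $s$ is well defined in characteristic three. It preserves parity, and its kernel is $\Lambda$.

Juxtaposition will denote the associative product of $R$. The letters $a$, $b$, $d$ stand for even elements and $u$, $v$, $w$ for odd ones. Let $E$ be the vector space $R$ with the new product
\[
(a+u)*(b+v)=ab+av+bu+uv'-u'v.
\]
This product is commutative and $\Lambda_{0}$-bilinear, with unit $1$. It agrees with that of $R$ when one factor is even. Each $\theta_{i}R$ is an ideal of $E$ whose square is zero. We write $(x,y,z)=(x*y)*z-x*(y*z)$.

\begin{lemma}\label{Lemma-Associator}
The algebra $E$ is alternative, and
\begin{equation}\label{Associator}
(a+u,\ b+v,\ d+w)=-a'vw-b'wu-d'uv-(uvw)'.
\end{equation}
\end{lemma}
\begin{proof}
An associator of homogeneous elements vanishes if at most one of them is odd. Using $2=-1$, in the remaining cases we find
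\begin{align*}
(a,v,w)&=avw'-(av)'w-a(vw'-v'w)=-a'vw,\\
(u,b,w)&=ubw'-(ub)'w-u(bw)'+u'bw=-2b'uw=-b'wu,\\
(u,v,d)&=(uv'-u'v)d-u(vd)'+u'vd=-d'uv,\\
(u,v,w)&=(uv'-u'v)w-u(vw'-v'w)=-(uvw)'.
\end{align*}
This proves~\eqref{Associator}. Odd elements anticommute, so the right-hand side changes sign when two arguments are exchanged. As the characteristic is not two, $E$ is alternative.
\end{proof}

\subsection{A commutative Moufang loop}
Let $U$ be the set of elements of $E$ with constant term $1$, that is, those congruent to $1$ modulo $s$ and all $\theta_{i}$. It is closed under $*$.

Any two elements of $E$ generate a commutative associative subalgebra, so taking cubes in $E$ is additive. An even monomial other than $1$ has cube zero, and $(u*u)*u=2uu'u=0$ for odd $u$. Hence every element of $U$ has cube $1$. The invertible elements of an alternative algebra form a Moufang loop, so $U$ is a commutative Moufang loop of exponent three.

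By~\eqref{Associator}, the subloop $U_{0}=U\cap\Lambda_{0}$ is central in $U$. We put $H=U/U_{0}$.

\begin{lemma}\label{Lemma-Centreless}
The loop $H$ has a trivial nucleus.
\end{lemma}
\begin{proof}
Suppose that $x=a+u\in U$ represents an element of the nucleus of $H$. Note that $a$ is invertible in $R_{0}$. Choose distinct generators $\theta_{i}$ and $\theta_{j}$ which do not occur in $x$, and put $\varepsilon=\theta_{i}\theta_{j}$. For $h\in\{1,s\}$, consider $y=1+h\theta_{i}$ and $z=1+\theta_{j}$. By assumption there is $\lambda_{h}\in\Lambda_{0}$ such that
\[
(x,y,z)=\lambda_{h}\bigl(x*(y*z)\bigr).
\]
By~\eqref{Associator}, the left-hand side is $-\varepsilon(a'h+(uh)')$. Multiplying by the inverse of $x*(y*z)$ in $E$, we see that $\lambda_{h}\in\varepsilon R$. Since $x*(y*z)$ is congruent to $x$ modulo $\theta_{i}R+\theta_{j}R$, the right-hand side equals $\lambda_{h}x$. Thus
\[
-\varepsilon(a'+u')=\lambda_{1}x\qquad\text{and}\qquad-\varepsilon\bigl(s(a'+u')+u\bigr)=\lambda_{s}x,
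\]
and consequently $-\varepsilon u=(\lambda_{s}-s\lambda_{1})x$.

The even part of this last equation reads $(\lambda_{s}-s\lambda_{1})a=0$, so $\lambda_{s}=s\lambda_{1}$. Both $\lambda_{1}$ and $\lambda_{s}$ lie in $\Lambda$, so both are zero. It follows that $\varepsilon u=0$ and $\varepsilon a'=0$. By the choice of $\theta_{i}$ and $\theta_{j}$ we get $u=0$ and $a'=0$, which means that $x\in U_{0}$.
\end{proof}

\subsection{An isotope}\label{Subsection-Isotope}
Put $t=s^{2}\theta_{0}$. The elements $1+t$ and $1-t$ of $U$ are mutually inverse. Define
\[
x\circ y=\bigl(x*(1+t)\bigr)*\bigl((1-t)*y\bigr)=x*y+(x,t,y),
\]
where the second equality holds because $\theta_{0}R$ has square zero. This operation makes $U$ a loop with unit $1$, in which
\begin{equation}\label{Commutator}
x\circ y-y\circ x=2(x,t,y)=-(x,t,y).
\end{equation}
It descends to $U/U_{0}$, and we write $Q$ for the resulting loop. By construction $Q$ is an isotope of $H$, with the same underlying set and the same unit.

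We use two standard facts~\cite{Bruck, Pflugfelder}: a loop isotopic to a Moufang loop is Moufang, and isotopic loops have isomorphic middle nuclei.

We also have $\Mlt(H)\leq\Mlt(Q)$. Indeed, in terms of the translations of $H$, left translation by $x$ in $Q$ is $L_{x*(1+t)}L_{1-t}$. For $x=1-t$ this is $L_{1-t}$. So $\Mlt(Q)$ contains every $L_{x*(1+t)}$, and these are all the translations of the commutative loop~$H$.

\begin{theorem}\label{Theorem-Counterexample}
The loop $Q$ is a countable, locally finite Moufang loop of exponent three. Its nucleus is trivial, and its commutant is not normal.
\end{theorem}
\begin{proof}
By~\ref{Subsection-Isotope} and Lemma~\ref{Lemma-Centreless}, $Q$ is Moufang and has a trivial nucleus. It is countable. It is locally finite, because finitely many elements involve only finitely many $\theta_{i}$. Since $x$ and $t$ generate an associative subalgebra of $E$, the powers of $x$ are the same for $\circ$ and for $*$. So $Q$ has exponent three.

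Consider $c=1+s^{2}$. For every $d+w\in U$, formula~\eqref{Associator} gives
\[
(c,t,d+w)=-c'tw=-2s^{3}\theta_{0}w=0.
\]
By~\eqref{Commutator}, $c$ represents an element of $C(Q)$.

Take $y=1+\theta_{1}$ and $z=1+\theta_{2}$, and let $\varphi=L_{y*z}^{-1}L_{z}L_{y}$, with translations taken for the product $*$. This induces an inner mapping of $H$, hence one of $Q$. We have $(c,y,z)=-2s\theta_{1}\theta_{2}=s\theta_{1}\theta_{2}$, so that
\[
\varphi(c)=\bigl((c*y)*z\bigr)*(y*z)^{-1}=c+(s\theta_{1}\theta_{2})*(y*z)^{-1}=1+s^{2}+s\theta_{1}\theta_{2}.
\]
Call this element $e$, and put $x=1+\theta_{3}$. By~\eqref{Associator} and~\eqref{Commutator},
\[
e\circ x-x\circ e=e't\theta_{3}=(2s+\theta_{1}\theta_{2})s^{2}\theta_{0}\theta_{3}=s^{2}\theta_{0}\theta_{1}\theta_{2}\theta_{3}.
\]
If the classes of $e$ and $x$ commuted in $Q$, there would be $\lambda\in\Lambda_{0}$ with
\[
s^{2}\theta_{0}\theta_{1}\theta_{2}\theta_{3}=\lambda\,(x\circ e).
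\]
Set $s=0$ in this equation of $R$. The left-hand side vanishes, while $x\circ e$ becomes an invertible element of $\Lambda$. So $\lambda=0$, which is absurd.

Thus an inner mapping of $Q$ sends an element of $C(Q)$ outside $C(Q)$, and the commutant is not normal.
\end{proof}

\begin{remark}
By Proposition~\ref{Prop-Normality}, this loop satisfies $[C(Q),Q,Q]\not\leq C(Q)$. Since it has exponent three, Theorem~\ref{Theorem-Smith} places no constraint on it. Theorem~\ref{Theorem-Main} shows that the size of $Q/Q^{(3)}$ is no accident: in every counterexample to Doro's conjecture, this quotient fails to be finitely generated.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Beneteau}
L.~B\'en\'eteau, \emph{Free commutative Moufang loops and anticommutative graded rings}, J.~Algebra \textbf{67} (1980), 1--35.

\bibitem{Bruck}
R.~H. Bruck, \emph{A survey of binary systems}, Springer, 1958.

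\bibitem{Csorgo}
P.~Cs\"org\H{o}, \emph{Every Moufang loop of odd order has nontrivial nucleus}, J.~Algebra \textbf{603} (2022), 89--117.

\bibitem{Doro}
S.~Doro, \emph{Simple Moufang loops}, Math. Proc. Cambridge Philos. Soc. \textbf{83} (1978), 377--392.

\bibitem{FM}
R.~Freese and R.~McKenzie, \emph{Commutator theory for congruence modular varieties}, London Math. Soc. Lecture Note Ser., vol.~125, Cambridge Univ. Press, 1987.

\bibitem{Gagola}
S.~M. Gagola~III, \emph{A Moufang loop's commutant}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012), 193--206.

\bibitem{GZ}
A.~N. Grishkov and A.~V. Zavarnitsine, \emph{Moufang loops with nonnormal commutative centre}, Math. Proc. Cambridge Philos. Soc. \textbf{170} (2021), 609--614.

\bibitem{Hall}
J.~I. Hall, \emph{Moufang loops and groups with triality are essentially the same thing}, Mem. Amer. Math. Soc. \textbf{260} (2019), no.~1252.

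\bibitem{Hall-Nagy}
J.~I. Hall and G.~P. Nagy, \emph{On Moufang $3$-nets and groups with triality}, Acta Sci. Math. (Szeged) \textbf{67} (2001), 675--685.

\bibitem{HVdL}
M.~Hartl and T.~Van~der Linden, \emph{The ternary commutator obstruction for internal crossed modules}, Adv. Math. \textbf{232} (2013), 571--607.

\bibitem{Manin}
Yu.~I. Manin, \emph{Cubic forms: algebra, geometry, arithmetic}, second ed., North-Holland, 1986.

\bibitem{Pflugfelder}
H.~O. Pflugfelder, \emph{Quasigroups and loops: introduction}, Heldermann, 1990.

\bibitem{Shestakov}
I.~P. Shestakov, \emph{Prime alternative superalgebras of arbitrary characteristic}, Algebra and Logic \textbf{36} (1997), 389--412.

\end{thebibliography}

\end{document}
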